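\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Higher order free cumulants and non-separable hypermaps\\ at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional relations between higher order free moments and cumulants of one variable were obtained by Borot, Charbonnier, Garcia-Failde, Leid and Shadrin with Fock space methods. Lionni reduced their combinatorial derivation to the enumeration of planar non-separable hypermaps, and completed it at order three. We treat all orders. A bijection explains the planar relations term by term, and also yields their coefficients in every genus. We compute in closed form the generating function of planar non-separable hypermaps with any number of vertices of prescribed valencies and weighted hyper-edges, and we prove the simplifications expected by Lionni. We then leave the one-variable setting, and obtain finite functional relations, at all orders and in all genera, for several non-commuting variables. The same formula gives the cumulants of all orders of a product of free variables.
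\end{abstract}

\tableofcontents

\section{Introduction}

The limiting moments of a unitarily invariant $N\times N$ random matrix $B$ are encoded by its free cumulants. The two sequences are related by a sum over non-crossing partitions, which becomes usable in computations once it is written as the equation $C(XM(X))=M(X)$ between their generating functions \cite{Voi,NS}. Collins, Mingo, \'Sniady and Speicher \cite{CMSS} extended the theory to the connected correlations
$$
\varphi_{\lambda_1,\dots,\lambda_p}=\lim_{N\to\infty}N^{p-2}\,k_p\bigl(\mathrm{Tr}B^{\lambda_1},\dots,\mathrm{Tr}B^{\lambda_p}\bigr),
$$
where $k_p$ is the classical cumulant. These are sums of products of higher order free cumulants over partitioned permutations. The corresponding functional relation was found in \cite{CMSS} for $p=2$, and by Borot et al.~\cite{BCGLS} for all $p$ and in every genus. It was later simplified in \cite{Hock,ABDKS}. In genus zero it is a sum over bipartite trees, in which a term $1/(y_i-y_j)^2$ is added to each second order cumulant series.

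The proof in \cite{BCGLS} does not say what these trees count. Lionni \cite{Lio} obtained combinatorially another sum over trees, whose weights are built from the generating functions $\tilde C_p$ of planar non-separable hypermaps. He computed $\tilde C_3$ and checked that the two sums agree for $p=3$. He left open the computation of $\tilde C_p$ for $p\ge4$, and a direct proof of the cancellations that make the two sums agree. Recent combinatorial work concerns the second order: Xu \cite{Xu} relates it to configurations of {\L}ukasiewicz paths, and Arizmendi, Lionni and Sigarreta \cite{ALS} compute the second order $R$-transform of a product of two free variables.

In this paper we solve Lionni's two problems for all $p$, and extend the relations to several variables. The first step (Sec.~\ref{sec:trees}) is a bijection. A partitioned permutation is a bipartite map with one white vertex per trace, together with a grouping of its black vertices. We remove the white vertices one after the other. Each removal consumes some black vertices and creates new ones, which are passed on to later white vertices. These transfers are what $1/(y_i-y_j)^2$ counts, and what remains at each white vertex is enumerated by the cycle lemma. The relations of \cite{BCGLS} follow (Sec.~\ref{sec:relations}), now with a combinatorial meaning for each term.

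In Sec.~\ref{sec:NS} we compute $\tilde C_p$ for every $p$, as a sum over Cayley trees with two kinds of edges, together with all the corrected weights of \cite{Lio} (Thm.~\ref{thm:NS}). In Sec.~\ref{sec:several} we give a finite functional formula, at every order and genus, for the convolution of two arbitrary multiplicative functions of non-commuting variables (Thm.~\ref{thm:conv}). It contains the relations between mixed moments and mixed cumulants, in both directions, and it extends the main theorem of \cite{ALS} to all orders. To our knowledge the formulas of these two sections are new for $p\ge4$ and $p\ge3$ respectively. In several variables our sum runs over finitely many maps, and we do not reduce it to a sum over trees.

Several ideas are borrowed. Building bipartite maps one vertex at a time underlies the operators of \cite{CD,BD}. Prop.~\ref{prop:planar} is a variant of Kochetkov's enumeration of weighted plane trees \cite{Koc}, for which Lu and Song give a model by permutations \cite{LS}. Positive genus is handled with the bijection of Chapuy, F\'eray and Fusy \cite{CFF}. Sec.~\ref{sec:several} uses the reduction of a map to its scheme \cite{Wright,CMS}. Related expansions appear in one variable with ciliated maps \cite{BCG}, and a matrix-valued second order formula is known for block Gaussian matrices \cite{DMB}.

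\section{Context}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$. For a permutation $\tau$, $\Pi(\tau)$ is the partition into cycles and $\#(\tau)$ is the number of cycles. Partitions are ordered by refinement, with join $\vee$ and maximum $1_n$. Throughout, $\lambda_1,\dots,\lambda_p$ are positive integers of sum $n$, and $E_1,\dots,E_p$ are the consecutive intervals of $[n]$ with these lengths. We let $\gamma_i$ be the increasing cycle on $E_i$, and $\gamma=\gamma_1\cdots\gamma_p$.

For $|J|\ge2$, $\cG_J$ is the set of bipartite trees whose white vertices are labeled by $J$ and whose black vertices are unlabeled and have valency at least two. A black vertex of $T$ is identified with the set $I\subset J$ of its neighbors. These sets form $\cI(T)$, and $d_i$ is the valency of the white vertex $i$. We put $\cG_p=\cG_{[p]}$.

\subsection{Higher order free cumulants}

The cumulants $\kappa_{g;j_1,\dots,j_q}$, with $g\ge0$ and $q,j_a\ge1$, are symmetric in the $j_a$ and are treated as indeterminates. They generate a field $\mathbb K$ over $\mathbb Q$. The index $g$ is omitted when it is zero.

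A \emph{configuration} consists of a permutation $\tau\in S_n$, a partition $\pi\ge\Pi(\tau)$ with $\pi\vee\Pi(\gamma)=1_n$, and an integer $g_B\ge0$ for each block $B\in\pi$. If $B$ contains $q_B$ cycles of $\tau$, of lengths $j_1,\dots,j_{q_B}$, its weight is $\kappa_{g_B;j_1,\dots,j_{q_B}}$. The weight of the configuration is the product over the blocks, and its genus $g$ is defined by
\begin{equation}\label{eq:genus}
2g-2+p=n-\#(\gamma^{-1}\tau)+\sum_{B\in\pi}(2g_B-2+q_B).
\end{equation}
The moment $\varphi_{g;\lambda}$ is the total weight of the configurations of genus $g$. For $g=0$ this is the moment-cumulant formula of \cite{CMSS}, and for general $g$ it is the extension introduced in \cite{BCGLS}.

\subsection{Generating functions}

Let
$$
C(y)=1+\sum_{j\ge1}\kappa_jy^j,\qquad x=\frac{C(y)}y,\qquad x_i=x(y_i).
$$
For sets $I$ with $|I|\ge2$, define
$$
V_I=\sum_{(j_i)_{i\in I}}\kappa_{(j_i)}\prod_{i\in I}y_i^{j_i-1},\qquad
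W_I=\sum_{(\lambda_i)_{i\in I}}\varphi_{(\lambda_i)}\prod_{i\in I}x_i^{-\lambda_i-1},
$$
$$
P^y_{\{i,j\}}=\frac1{(y_i-y_j)^2},\qquad P^x_{\{i,j\}}=\frac1{(x_i-x_j)^2},\qquad P^y_I=P^x_I=0\ \text{ if }|I|>2 .
$$
We work in $\mathbb K[[y_1,\dots,y_p]]$ with the $y_i$ and the $y_i-y_j$ inverted. To extract coefficients, $1/(y_i-y_j)$ is expanded in powers of $y_j/y_i$ when $i<j$. The symbol $\Res$ denotes the coefficient of $(y_1\cdots y_p)^{-1}$.

Introduce the operators
$$
\cO_d\,F=(-\partial_x)^{d-1}\Bigl(-\frac{\dd y}{\dd x}F\Bigr),\qquad
\cO^\vee_d\,F=(-\partial_y)^{d-1}\Bigl(-\frac{\dd x}{\dd y}F\Bigr),
$$
written $\cO_{i,d}$ and $\cO^\vee_{i,d}$ when they act on the $i$th variable. The \emph{tree transform} of a family $\omega=(\omega_I)_{|I|\ge2}$, where $\omega_I$ depends on $(y_i)_{i\in I}$, is
\begin{equation}
(\sT\omega)_J=\sum_{T\in\cG_J}\Bigl(\prod_{i\in J}\cO_{i,d_i}\Bigr)\prod_{I\in\cI(T)}\omega_I .
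\end{equation}
The transform $\sT^\vee$ is defined in the same way with $\cO^\vee$. With $X=1/x$, the identity $(-\partial_x)^k=X^{k+1}\partial_X^kX^{k-1}$ turns $\sT$ into the tree sums of \cite{Lio}.

We use Lagrange inversion \cite{Gessel} in the following form. Let $\phi(y)$ have nilpotent coefficients, so that all Taylor expansions are finite, and let $\tilde y(x)$ be the deformation of $y(x)$ defined by $x(\tilde y)+\phi(\tilde y)=x$. Then
\begin{equation}\label{eq:Lagrange}
\tilde y-y=\sum_{r\ge1}\frac{\cO_r(\phi^r)}{r!},\qquad
-F(\tilde y)\frac{\dd\tilde y}{\dd x}=\sum_{r\ge0}\frac{\cO_{r+1}(F\phi^r)}{r!}.
\end{equation}
The same formulas hold with $x$ and $y$ exchanged.

\subsection{Non-separable hypermaps}

The pair $(\gamma,\tau^{-1})$ is a bipartite map with white vertices $\gamma_1,\dots,\gamma_p$ and one black vertex, or hyper-edge, per cycle of $\tau$. Its faces correspond to the cycles of $\gamma^{-1}\tau$. A white vertex is a \emph{cut-vertex} if splitting it along two of its corners can increase the number of connected components. A hypermap with no white cut-vertex is \emph{non-separable}.

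Let $H_p(y_1,\dots,y_p)$ be the series in which the coefficient of $\prod y_i^{\lambda_i}$ is the total weight of the genus zero configurations with no white cut-vertex. Setting the cumulants of order $q\ge2$ to zero in $H_p$ gives $\tilde C_p$. This is the generating function of connected planar non-separable hypermaps with white vertices $\gamma$, where a hyper-edge of valency $j$ has weight $\kappa_j$. Put $\check H_I=H_{|I|}(y_I)/\prod_{i\in I}y_i$. The decomposition into non-separable components gives the following.

\begin{theorem}[\cite{Lio}, Thms.~4.1 and 4.2]\label{thm:Lio}
$W=\sT\check H$.
\end{theorem}

This result is used only in Sec.~\ref{sec:NS}.

\section{Finding the trees}\label{sec:trees}

\subsection{Removing the white vertices one by one}

A \emph{star} on $E_i$ is a permutation $\sigma$ of $E_i$ together with integers $w_e\ge0$, $e\in E_i$. Its \emph{inputs} are the cycles $c$ of $\sigma$, and the size of $c$ is $\sum_{e\in c}(w_e+1)$. Its \emph{outputs} are the cycles $o$ of $\gamma_i^{-1}\sigma$, and the size of $o$ is $\sum_{e\in o}w_e$. Its genus $g_i$ is defined by $\#(\sigma)+\#(\gamma_i^{-1}\sigma)=\lambda_i+1-2g_i$.

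A \emph{diagram} consists of a star on each $E_i$ and of \emph{arrows}. Every output of size $k\ge1$ on $E_i$ is sent by an arrow to an input of size $k$ on some $E_{i'}$ with $i'>i$, and this arrow carries a \emph{phase} in $[k]$. Distinct outputs are sent to distinct inputs. An input which receives no arrow is \emph{free}.

\begin{theorem}\label{thm:bij}
There is an explicit bijection between permutations $\tau\in S_n$ and diagrams, with the following properties.
\begin{enumerate}
\item The cycles of $\tau$ correspond to the free inputs. A cycle of length $j$ corresponds to an input of size $j$ on the first $E_i$ that it meets.
\item The cycles of $\gamma^{-1}\tau$ correspond to the outputs of size zero.
\item $E_i$ and $E_{i'}$ lie in the same block of $\Pi(\gamma)\vee\Pi(\tau)$ if and only if they are joined by a chain of arrows, regardless of orientation.
\end{enumerate}
\end{theorem}

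\begin{proof}
We use induction on $p$, the case $p=0$ being empty. Let $E'=E_2\cup\dots\cup E_p$ and $\gamma'=\gamma_2\cdots\gamma_p$. Starting from $e\in E_1$, the iterates of $\tau$ run through a possibly empty string $s_e$ of elements of $E'$, and then return to $E_1$ at an element $\sigma(e)$. Let $w_e$ be the length of $s_e$. This defines the star on $E_1$. Its inputs correspond to the cycles of $\tau$ that meet $E_1$, and their sizes are the lengths of these cycles.

The iterates of $\gamma_1^{-1}\tau$ starting from $e$ run through the same string $s_e$, and return to $E_1$ at $\gamma_1^{-1}\sigma(e)$. Let $\tau'$ be the permutation of $E'$ obtained by erasing $E_1$ from the cycles of $\gamma_1^{-1}\tau$. It has two kinds of cycles: the cycles of $\tau$ that avoid $E_1$, and one cycle $c_o$ for each output $o$ of positive size. The cycle $c_o$ is the concatenation of the strings $s_e$ along $o$. We start this concatenation at $e=\min o$, and define the phase as the position of $\min c_o$ in it. By induction, $\tau'$ corresponds to a diagram on $E_2,\dots,E_p$. We send $o$ to the free input of this diagram which corresponds to $c_o$.

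Conversely, given a diagram, its restriction to $E_2,\dots,E_p$ determines $\tau'$. The arrows leaving $E_1$ select the cycles $c_o$, and the phases say where to open them. The integers $w_e$ cut them into the strings $s_e$. These strings, $\sigma$, and the unselected cycles of $\tau'$ determine $\tau$. The two constructions are inverse to each other, and property 1 holds.

Next, $\gamma^{-1}\tau=\gamma'^{-1}(\gamma_1^{-1}\tau)$, and $\gamma'$ fixes $E_1$ pointwise. Hence the cycles of $\gamma^{-1}\tau$ contained in $E_1$ are the outputs of size zero on $E_1$, and erasing $E_1$ from the other cycles gives $\gamma'^{-1}\tau'$. This proves property 2.

Finally, $\Pi(\gamma)\vee\Pi(\tau)=\Pi(\gamma)\vee\Pi(\gamma_1^{-1}\tau)$. This partition is obtained from $\Pi(\gamma')\vee\Pi(\tau')$ by merging with $E_1$ all the blocks that contain some $c_o$. This proves property 3.
\end{proof}

For instance, let $\lambda=(1,1,1)$ and let $\tau$ be a 3-cycle. The diagram has a free input of size 3 on $E_1$, an arrow of size 2 from $E_1$ to $E_2$, and an arrow of size 1 from $E_2$ to $E_3$. The two 3-cycles differ by the phase of the first arrow.

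Consider now a diagram whose free inputs are partitioned into blocks $B$ carrying integers $g_B$. We associate to it a bipartite graph $\Gamma$ with white vertices $1,\dots,p$. Each block gives a black vertex, joined to $i$ by one edge for each of its inputs on $E_i$. Each arrow gives a black vertex of valency two, joined to its two ends. Let $L(\Gamma)$ be the first Betti number of $\Gamma$.

\begin{corollary}\label{cor:genus}
Configurations are in bijection with the partitioned diagrams whose graph $\Gamma$ is connected, and
$$
g=L(\Gamma)+\sum_ig_i+\sum_Bg_B .
$$
In particular, $g=0$ if and only if $\Gamma$ is a tree, all the stars are planar, and all the $g_B$ vanish.
\end{corollary}

\begin{proof}
The first claim follows from properties 1 and 3. Let $A$ be the number of arrows. Counting all inputs and outputs gives
$$
\sum_Bq_B+2A+\#(\gamma^{-1}\tau)=n+p-2\sum_ig_i.
$$
Substitute this in \eqref{eq:genus}, and use $L(\Gamma)=\sum_B(q_B-1)+A-p+1$.
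\end{proof}

\subsection{Counting the stars}

In this subsection we consider a single star, on a set with $\ell\ge1$ elements. The \emph{step} of an input of size $j$ is $j-1\ge0$, and the step of an output of size $k$ is $-k-1<0$. Given $t=(t_1,\dots,t_v)\in\mathbb Z^v$, a \emph{labeled star of type $t$} is a star whose inputs and outputs are numbered together from 1 to $v$, so that number $a$ has step $t_a$.

We draw each element $e$ as an edge between the input and the output that contain it. In this way a star is a rooted bipartite map with one face and $\ell$ edges, weighted by the $w_e$. We take the root at a corner of an output. The star is planar when this map is a tree.

\begin{proposition}\label{prop:planar}
The number of planar labeled stars of type $t$ is $\ell!$ if $v=\ell+1$ and $\sum_at_a=-1$. Otherwise it is zero.
\end{proposition}

\begin{proof}
The step of an input is $-1+\sum_e(w_e+1)$ and that of an output is $-1-\sum_ew_e$, where $e$ runs over the incident edges. In a tree, the steps therefore add up to $-1$. For the same reason, if an edge $e$ is removed, they add up to $w_e$ in the component of its input end. Conversely, on a labeled bipartite tree with total step $-1$, this rule defines integers $w_e$ which reproduce the steps.

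Count zero as positive. Call a rooted plane tree on a set of labels \emph{admissible} if the signs of the $t_a$ alternate along the edges and if, for every vertex $a$, the sum of the steps of $a$ and of its descendants has the sign of $t_a$. The conditions $w_e\ge0$ say that the planar labeled stars are the admissible trees on $[\ell+1]$.

Consider words with distinct labels as letters, the sum of a word being the sum of its steps. An \emph{N-word} has negative sum, and all its proper prefixes have sum $\ge0$. A \emph{P-word} has sum $\ge0$, and all its non-empty proper suffixes have negative sum. We use two facts.
\begin{itemize}
\item All the prefixes of a word have sum $\ge0$ if and only if it is a concatenation of P-words. The factorization is unique, since the last factor must be the shortest non-empty suffix of sum $\ge0$.
\item All the non-empty suffixes of a word have negative sum if and only if it is a concatenation of N-words. The factorization is unique, since the first factor must be the shortest prefix of negative sum.
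\end{itemize}
So an N-word is, in a unique way, a sequence of P-words followed by a negative letter, with negative total sum. Likewise a P-word is, in a unique way, a letter of step $\ge0$ followed by a sequence of N-words, with total sum $\ge0$. These are the recursive descriptions of admissible trees with a negative root and with a positive root.

Planar labeled stars are thus in bijection with the orderings of $[\ell+1]$ that are N-words. Since the total sum is $-1$, the cycle lemma \cite{Raney} shows that exactly one of the $\ell+1$ rotations of any ordering is an N-word. This leaves $\ell!$ words.
\end{proof}

Let $\cS(z)=\sinh(z/2)/(z/2)$.

\begin{proposition}\label{prop:allgenus}
The number of labeled stars of type $t$, with no restriction on the genus, is
\begin{equation}\label{eq:stars}
\ell!\,[u^{\ell+1}]\Res\prod_{a=1}^v\bigl(u\,\cS(u\partial_y)\,y^{t_a}\bigr).
\end{equation}
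\end{proposition}

\begin{proof}
We use \cite[Thm.~5]{CFF}. It gives a bijection between $2^{\ell+1}$ copies of the set of rooted one-face maps with $\ell$ edges, and the set of rooted plane trees with $\ell$ edges equipped with a permutation of their vertices whose cycles have odd lengths and each carry a sign. The vertex-rooted graph of the map is obtained from the tree by merging the vertices in each cycle.

The number of ways to label the vertices of a map and weight its edges, so as to get a star of type $t$, depends only on this graph. We may therefore count on the side of the trees. The signs and the copies contribute $2^{v-\ell-1}$. The tree inherits the bipartition into inputs and outputs, so it becomes a planar star.

Let $m_a$ be the length of the cycle labeled $a$, so that $\sum_am_a=\ell+1$. Choosing a first vertex in each cycle, in $\prod_am_a$ ways, labels all the vertices of the tree. The size of $a$ is shared among its $m_a$ vertices. For an input of size $j$ this can be done in $\binom{j-1}{m_a-1}$ ways, and for an output of size $k$ in $\binom{k+m_a-1}{m_a-1}$ ways. Since $m_a$ is odd, both numbers equal $\binom{t_a}{m_a-1}$. In both cases the steps of the $m_a$ vertices add up to $t_a-m_a+1$. By Prop.~\ref{prop:planar}, the number of labeled stars is
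$$
\ell!\,[u^{\ell+1}]\Res\prod_{a=1}^v\ \sum_{m\text{ odd}}\frac{u^m}{2^{m-1}m}\binom{t_a}{m-1}y^{t_a-m+1}.
$$
The inner sum is $u\,\cS(u\partial_y)\,y^{t_a}$.
\end{proof}

\section{Functional relations}\label{sec:relations}

\subsection{Genus zero}

The second statement below is the planar relation of \cite{BCGLS}, in the form given in \cite{Hock,Lio}. The first one says what each of its terms counts.

\begin{theorem}\label{thm:planar}
Let $p\ge2$ and $T\in\cG_p$. The total weight of the genus zero configurations whose graph $\Gamma$ becomes $T$ when its black leaves are deleted is
\begin{equation}\label{eq:term}
\Res\ \prod_{i=1}^p\partial_{x_i}^{\,d_i-1}\bigl(x_i^{\lambda_i}\bigr)\prod_{I\in\cI(T)}\bigl(V_I+P^y_I\bigr).
\end{equation}
Here $V_I$ accounts for a block of $\pi$ and $P_I^y$ for an arrow. Moreover,
\begin{equation}\label{eq:planar}
W+P^x=\sT(V+P^y).
\end{equation}
\end{theorem}

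\begin{proof}
Apply Cor.~\ref{cor:genus}, and record a step $t$ on the $i$th star by $y_i^t$. A block attached to the white vertices in $I$ gives $V_I$. An arrow from $i$ to $i'>i$, with its phase, gives
$$
\sum_{k\ge1}k\,y_i^{-k-1}y_{i'}^{k-1}=P^y_{\{i,i'\}}.
$$
On the $i$th star, $d_i$ inputs or outputs are attached to $T$, and $T$ distinguishes them. Each of the $\lambda_i+1-d_i$ others is either an output of size zero or a free input alone in its block, and so gives $y_i^{-1}+\sum_j\kappa_jy_i^{j-1}=x_i$. We label these in all possible ways and apply Prop.~\ref{prop:planar}. The star then contributes the factor
$$
\frac{\lambda_i!}{(\lambda_i+1-d_i)!}\,x_i^{\lambda_i+1-d_i}=\partial_{x_i}^{\,d_i-1}x_i^{\lambda_i},
$$
which vanishes if $d_i>\lambda_i+1$. The condition that the steps add up to $-1$ is imposed by $\Res$. This proves \eqref{eq:term}.

The residue of $x^m\,\dd x$ at $y=0$ is $-\delta_{m,-1}$. Integration by parts therefore gives, in each variable,
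$$
\Res\bigl(F\,\partial_x^{d-1}x^{\ell}\bigr)=[x^{-\ell-1}]\,\cO_dF.
$$
The expansion of $P^x_{\{1,2\}}$ has no negative power of $x_1$. So the two sides of \eqref{eq:planar} have the same coefficient of $\prod_ix_i^{-\lambda_i-1}$ whenever all $\lambda_i\ge1$. The following lemma shows that no other monomial occurs in $\sT(V+P^y)-P^x$.

\begin{lemma}
$\bigl(\sT(V+P^y)-P^x\bigr)_{[p]}$ belongs to $y_1^2\cdots y_p^2\,\mathbb K[[y_1,\dots,y_p]]$.
\end{lemma}

\noindent\emph{Proof of the lemma.}
We have $-\partial_x=\frac{y^2}{C-yC'}\partial_y$. Each term of $\sT(V+P^y)_{[p]}$ is thus a power series divisible by $\prod_iy_i^2$, over a product of differences $y_i-y_j$. For $p=2$, the claim follows from
$$
(\sT P^y-P^x)_{\{1,2\}}=\partial_{x_1}\partial_{x_2}\log\frac{y_1-y_2}{x_1^{-1}-x_2^{-1}},
$$
because the argument of the logarithm is a power series with constant term 1.

Let $p\ge3$. By symmetry and unique factorization, it is enough to exclude a pole at $y_1=y_2$. Such a pole can only come from the terms containing $P^y_{\{1,2\}}$. Their trees are obtained by attaching branches to the vertices 1 and 2. For non-empty $S\subset\{3,\dots,p\}$, let $f_S(y)$ be the sum of the weights of the trees on $S\cup\{0\}$ in which $0$ is a leaf, with $y_0=y$ and with no operator at $0$. Take commuting variables $\epsilon_i$ with $\epsilon_i^2=0$, and put $\phi=\sum_Sf_S\prod_{i\in S}\epsilon_i$. The terms considered add up to the coefficient of $\epsilon_3\cdots\epsilon_p$ in
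$$
\sum_{r_1,r_2\ge0}\frac{\cO_{1,r_1+1}\,\cO_{2,r_2+1}}{r_1!\,r_2!}\ \frac{\phi(y_1)^{r_1}\phi(y_2)^{r_2}}{(y_1-y_2)^2}
=\partial_{x_1}\partial_{x_2}\log\bigl(\tilde y(x_1)-\tilde y(x_2)\bigr),
$$
where we used \eqref{eq:Lagrange} in both variables. Write $\tilde y=y+\psi(y)$, with $\psi$ nilpotent. The part that depends on the $\epsilon_i$ is
$$
\partial_{x_1}\partial_{x_2}\log\Bigl(1+\frac{\psi(y_1)-\psi(y_2)}{y_1-y_2}\Bigr),
$$
which has no pole at $y_1=y_2$. This proves the lemma and the theorem.
\end{proof}

For $p=1$ the same count gives $\varphi_\ell=\Res x^{\ell+1}/(\ell+1)$, which is the Lagrange form of the first order relation.

\subsection{Arbitrary genus}

Let
$$
V^\hbar_q(z_1,\dots,z_q)=\frac{\delta_{q,1}}{\hbar z_1}+\sum_{g,j_1,\dots,j_q}\hbar^{2g-2+q}\kappa_{g;j_1,\dots,j_q}\prod_az_a^{j_a-1},
\qquad \nabla_{i,z}=\hbar u_i\,\cS(\hbar u_i\partial_z).
$$
For non-empty $I\subset[p]$, define
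$$
\Omega_I=\sum_{q\ge1}\frac1{q!}\sum_{\substack{\iota:[q]\to I\\ \text{onto}}}\Bigl[\prod_{a=1}^q\nabla_{\iota(a),z_a}\,V_q^\hbar\Bigr]_{z_a=y_{\iota(a)}}+\ \delta_{|I|,2}\Bigl(\prod_{i\in I}\nabla_{i,y_i}\Bigr)P^y_I .
$$

\begin{theorem}\label{thm:genus}
For all $p\ge1$,
$$
\sum_{g\ge0}\hbar^{2g-2+p}\varphi_{g;\lambda}
=\Bigl(\prod_{i=1}^p\lambda_i!\,[u_i^{\lambda_i}]\Bigr)\Res\ \prod_{i=1}^p\frac{e^{\Omega_{\{i\}}}}{\hbar u_i}\ \sum_{\mathcal H}\prod_{I\in\mathcal H}\bigl(e^{\Omega_I}-1\bigr).
$$
The sum is over the sets $\mathcal H$ of subsets of $[p]$ of size at least two which form a connected hypergraph on $[p]$.
\end{theorem}

\begin{proof}
By \eqref{eq:genus}, the factor $\hbar^{2g-2+p}$ splits into $\hbar^{\lambda_i}$ for the $i$th star, $\hbar^{-1}$ for each output of size zero, and $\hbar^{2g_B-2+q_B}$ for each block. Call \emph{links} the blocks, the arrows and the outputs of size zero. The support of a link is the set of stars that it touches. Order the $m_I$ links of support $I$ and the inputs of each block, and divide accordingly by $m_I!$ and $q_B!$.

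Once the links are described by their steps, genera, phases and the stars to which they are attached, the stars are labeled and can be chosen independently. By \eqref{eq:stars}, the $i$th star, with its factor $\hbar^{\lambda_i}$, contributes
$$
\lambda_i!\,[u_i^{\lambda_i}]\,\frac1{\hbar u_i}\Res\prod_a\bigl(\nabla_{i,y_i}y_i^{t_a}\bigr).
$$
Summing over the description of one link of support $I$ produces $\Omega_I$. So $m_I$ such links produce $\Omega_I^{m_I}/m_I!$. Finally, $\Gamma$ is connected exactly when the sets $I$ with $|I|\ge2$ and $m_I\ge1$ form a connected hypergraph.
\end{proof}

For $(g,p)\ne(0,1)$, one can factor $e^{u_ix_i}$ out of $e^{\Omega_{\{i\}}}$, use $\ell!\,[u^\ell]\,u^me^{ux}=\partial_x^mx^\ell$, and integrate by parts as above. The result is the coefficient of $\prod_ix_i^{-\lambda_i-1}$ in the all-genus relation of \cite{BCGLS}, in the form of \cite{Hock,ABDKS}. In this derivation, the operator $\cS$ comes from the odd cycles of \cite{CFF}.

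\section{Enumeration of non-separable hypermaps, simplifications}\label{sec:NS}

\subsection{Closed formula}

Let $T\in\cG_p$ and $F\subset\cI(T)$. We denote by $s_i$ the number of elements of $F$ that contain $i$, and put $r_i=d_i-s_i$. In the formulas below, $\partial_{x_i}^{\,r_i-1}$ acts only on the product to its right. If $r_i=0$, then $s_i\ge1$, and $(-\partial_{y_i})^{s_i}\partial_{x_i}^{-1}$ stands for $\cO^\vee_{i,s_i}$.

\begin{theorem}\label{thm:NS}
For every $p\ge2$,
\begin{equation}\label{eq:H}
\frac{H_p}{y_1\cdots y_p}=\sum_{T\in\cG_p}\sum_{F\subset\cI(T)}\ \prod_{i=1}^p(-\partial_{y_i})^{s_i}\Biggl[\prod_{I\notin F}\bigl(V_I+P^y_I\bigr)\cdot\prod_{i=1}^p\partial_{x_i}^{\,r_i-1}\prod_{I\in F}\bigl(-P^x_I\bigr)\Biggr].
\end{equation}
In particular, the generating function of planar non-separable hypermaps is
\begin{equation}\label{eq:Ctilde}
\frac{\tilde C_p}{y_1\cdots y_p}=\sum_{T,F}\ \prod_{i=1}^p(-\partial_{y_i})^{s_i}\Biggl[\prod_{\{i,j\}\notin F}\frac1{(y_i-y_j)^2}\cdot\prod_{i=1}^p\partial_{x_i}^{\,r_i-1}\prod_{\{i,j\}\in F}\frac{-1}{(x_i-x_j)^2}\Biggr].
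\end{equation}
Here $T$ runs over the Cayley trees on $[p]$, $F$ runs over the subsets of edges of $T$, and both products over pairs are over edges of $T$.
\end{theorem}

\begin{proof}
The proof rests on an identity in one variable.

\begin{lemma}\label{lem:local}
Let $r\ge1$ and $s\ge0$. Let $f_1,\dots,f_r,G$ be functions, with $G=1$ if $s=0$. Then, summing over the partitions $\rho$ of $[r]$,
$$
\sum_{\rho}\cO^\vee_{s+\#(\rho)}\Bigl(G\prod_{B\in\rho}\cO_{|B|}\Bigl(\prod_{a\in B}f_a\Bigr)\Bigr)=(-\partial_y)^s\bigl[f_1\cdots f_r\ \partial_x^{\,r-1}G\bigr].
$$
\end{lemma}

\noindent\emph{Proof of the lemma.}
Both sides are differential polynomials in $x$, $G$ and the $f_a$, with $\dd x/\dd y$ inverted. We may thus work with analytic germs at a point where $\dd x/\dd y\ne0$. Let $\phi=\sum_a\epsilon_af_a$ with $\epsilon_a^2=0$, and let $\psi=\sum_{k\ge1}\cO_k(\phi^k)/k!$. The left hand side is the coefficient of $\epsilon_1\cdots\epsilon_r$ in
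$$
\Sigma=\sum_{k\ge0,\ s+k\ge1}\frac1{k!}\,\cO^\vee_{s+k}(G\psi^k).
$$
By \eqref{eq:Lagrange}, $y+\psi$, seen as a function of $x$, is the compositional inverse of $\xi(y)=x(y)+\phi(y)$. We now apply \eqref{eq:Lagrange} with $x$ and $y$ exchanged, and with $\psi$ in place of $\phi$. If $s=0$, it gives $\Sigma=\xi-x=\phi$, as required. If $s\ge1$, view $G$ as a function of $x$ and let $K$ be a primitive of it. Then
$$
\Sigma=(-\partial_y)^{s-1}\Bigl(-G(\xi)\frac{\dd\xi}{\dd y}\Bigr)=(-\partial_y)^sK(x+\phi).
$$
The coefficient of $\epsilon_1\cdots\epsilon_r$ in $K(x+\phi)$ is $f_1\cdots f_r\,\partial_x^{r-1}G$. This proves the lemma.

\medskip
Let $\omega$ and $\beta$ be two families, and expand $\sT^\vee(\sT\omega+\beta)_{[p]}$. A term is a tree in which each black vertex $J$ either carries $\beta_J$ or is replaced by a tree of $\cG_J$ weighted by $\omega$. The result is a tree $T\in\cG_p$, a set $F$ of black vertices carrying $\beta$, and a partition of $\cI(T)\setminus F$ into connected subtrees. Since $T$ has no cycle, choosing this partition amounts to choosing, independently at each white vertex $i$, a partition $\rho_i$ of its $r_i$ neighbors outside $F$. The valency of $i$ in the outer tree is $s_i+\#(\rho_i)$.

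Give each edge of $T$ its own copy of the variable of its white end. The operators at different white vertices then act on disjoint sets of variables. Lemma~\ref{lem:local} performs the sum over each $\rho_i$ with $r_i\ge1$, and for $r_i=0$ the operator is just $\cO^\vee_{i,s_i}$. We obtain
\begin{equation}\label{eq:compose}
\sT^\vee(\sT\omega+\beta)_{[p]}=\sum_{T,F}\ \prod_i(-\partial_{y_i})^{s_i}\Biggl[\prod_{I\notin F}\omega_I\cdot\prod_i\partial_{x_i}^{\,r_i-1}\prod_{I\in F}\beta_I\Biggr].
\end{equation}
For $\beta=0$, a non-zero term has $F=\emptyset$ and all $r_i=1$, so $T$ has a single black vertex. Hence $\sT^\vee\sT\omega=\omega$. Thms.~\ref{thm:Lio} and~\ref{thm:planar} now give
$$
\check H=\sT^\vee W=\sT^\vee\bigl(\sT(V+P^y)-P^x\bigr),
$$
and \eqref{eq:compose} gives \eqref{eq:H}. Setting $V=0$ leaves only black vertices of valency two, which gives \eqref{eq:Ctilde}.
\end{proof}

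\subsection{Simplifications}

The next statement gathers the cancellations formulated in \cite[Sec.~5.2]{Lio}. They can also be deduced from \cite{BCGLS}, but the problem posed there was to prove them without using that result.

\begin{corollary}
For all $p\ge3$, $(\sT\check H)_{[p]}=\sT(V+P^y)_{[p]}$, and this holds separately for each monomial in the cumulants of order at least two. In particular, the family $\omega_I=\tilde C_{|I|}(y_I)/\prod_{i\in I}y_i$ satisfies $(\sT\omega)_{[p]}=(\sT P^y)_{[p]}$.
\end{corollary}

\begin{proof}
Both sides equal $W_{[p]}$, by Thms.~\ref{thm:Lio} and~\ref{thm:planar}, and the cumulants are independent indeterminates.
\end{proof}

\paragraph{The individual corrections.}
In \cite{Lio}, $H_p$ is split into terms $\bar C_{p,\bar\pi,\bar T}$. The partition $\bar\pi$ of $[p]$ records the connected components of the hypermap, and the tree $\bar T\in\cG_{\bar\pi}$ records how the higher order cumulants join them. By \cite[Prop.~5.3]{Lio}, this term is obtained from $\prod_{G\in\bar\pi}\tilde C_{|G|}(y_G)$, with $\tilde C_1=C$, as follows. Assign an integer $j$ to each edge of $\bar T$, and apply $\partial/\partial\kappa_j$ to the factor at its white end. Multiply by the cumulant indexed by the integers around each black vertex, and sum over the assignments.

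Now $\partial x_i/\partial\kappa_j=y_i^{j-1}$. So $\partial/\partial\kappa_j$ acts on \eqref{eq:Ctilde} by choosing a vertex $i$, inserting $y_i^{j-1}$ in the first product, and raising $r_i$ by one. It follows that $\bar C_{p,\bar\pi,\bar T}/\prod_iy_i$ is a sub-sum of \eqref{eq:H}. It consists of the terms in which deleting the black vertices that carry $V$ leaves the components $\bar\pi$, and contracting these components gives $\bar T$.

\subsection{Small orders}

Write $\partial_i=\partial_{y_i}$, $\dot x_i=\dd x_i/\dd y_i$, $a_{ij}=(y_i-y_j)^{-2}$ and $b_{ij}=-(x_i-x_j)^{-2}$. Let $\mathrm{Sym}$ replace each term by the sum over the distinct relabelings of its two-colored tree. Then \eqref{eq:Ctilde} gives
$$
\frac{\tilde C_2}{y_1y_2}=a_{12}+\dot x_1\dot x_2b_{12},\qquad
\frac{\tilde C_3}{y_1y_2y_3}=\mathrm{Sym}\ \partial_1\bigl[\dot x_1\dot x_2\dot x_3b_{12}b_{13}+\dot x_3a_{12}b_{13}\bigr],
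$$
in agreement with \cite[Prop.~5.5]{Lio}. The first case that was not computed there is
\begin{align*}
\frac{\tilde C_4}{y_1y_2y_3y_4}=\mathrm{Sym}\Bigl(&\partial_1^2\bigl[\dot x_1\dot x_2\dot x_3\dot x_4b_{12}b_{13}b_{14}+\dot x_3\dot x_4a_{12}b_{13}b_{14}\bigr]+\partial_1\bigl[\dot x_4a_{12}a_{13}\,\partial_{x_1}b_{14}\bigr]\\
&+\partial_2\partial_3\bigl[\dot x_1\dot x_2\dot x_3\dot x_4b_{12}b_{23}b_{34}+\dot x_3\dot x_4a_{12}b_{23}b_{34}\\
&\hspace{2cm}+\dot x_1\dot x_4b_{12}a_{23}b_{34}+a_{12}b_{23}a_{34}\bigr]\Bigr).
\end{align*}

\section{Several variables and products}\label{sec:several}

\subsection{Functional relations for a general convolution}

Let $\mathcal A$ and $\mathcal B$ be disjoint finite alphabets, called black and grey. Let $f_g(v_1,\dots,v_q)$ be scalars indexed by $g\ge0$ and by non-empty black words. We assume that they are symmetric in the words and invariant under rotation of each word. Let $h_g(v_1,\dots,v_q)$ be the same for grey words.

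Give each $e\in[n]$ two letters $a_e\in\mathcal A$ and $b_e\in\mathcal B$, and let $w_i=\prod_{e\in E_i}a_eb_e$, in increasing order. The convolution of \cite{CMSS,BCGLS} is
$$
(f\star h)_g(w_1,\dots,w_p)=\sum\ \prod_{B\in\pi}f_{g_B}(\tau|_B)\prod_{B\in\pi'}h_{g_B}(\rho|_B).
$$
The sum is over the factorizations $\tau\rho=\gamma$, the partitions $\pi\ge\Pi(\tau)$ and $\pi'\ge\Pi(\rho)$ with $\pi\vee\pi'=1_n$, and the integers $g_B\ge0$ such that
\begin{equation}\label{eq:genus2}
2g-2+p=n+\sum_{B\in\pi\sqcup\pi'}(2g_B-2+q_B).
\end{equation}
As before, $q_B$ is the number of cycles in $B$. The arguments of $f$ are the words in the $a_e$ read along the cycles of $\tau|_B$, and those of $h$ are the words in the $b_e$ read along the cycles of $\rho|_B$.

Let $\mathbb A$ be the algebra of power series in non-commuting variables $X_a,X_b$, one per letter. Write $X_w$ for the monomial of a word $w$, and $\tr$ for the class of a series modulo rotations of words. We want to compute
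$$
\mathcal F_{g,p}=\sum_{w_1,\dots,w_p}\frac{(f\star h)_g(w_1,\dots,w_p)}{\lambda_1\cdots\lambda_p}\ \tr X_{w_1}\otimes\dots\otimes\tr X_{w_p}.
$$

\paragraph{Change of variables.}
Let $U_f,U_h\in\mathbb A$ be defined, degree by degree, by
$$
U_f=\sum_{v\text{ black}}f_0(v)Z_v,\qquad U_h=\sum_{v\text{ grey}}h_0(v)Z_v,
$$
$$
Z_{a_1\cdots a_m}=X_{a_1}U_hX_{a_2}\cdots U_hX_{a_m},\qquad Z_{b_1\cdots b_m}=X_{b_1}U_fX_{b_2}\cdots U_fX_{b_m}.
$$
Summing over pairs of non-empty words, define in $\mathbb A\otimes\mathbb A^{\mathrm{op}}$
$$
\hat f=\sum_{v,v'}f_0(vv')\,Z_v\otimes Z_{v'},\qquad \hat h=\sum_{v,v'}h_0(vv')\,Z_v\otimes Z_{v'} .
$$

\paragraph{Schemes.}
Consider a possibly disconnected oriented map with $p$ labeled faces. An isolated vertex is allowed, and has one corner and one face. The vertices are black or grey, and adjacent vertices may have the same color. They are partitioned into monochromatic blocks $B$, with $q_B$ vertices, total valency $D_B$, and a genus $g_B\ge0$. We require the blocks to connect all the components. A vertex is \emph{ordinary} if it is alone in a block of genus zero.

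Such a map is a \emph{scheme of type $(g,p)$} if all its ordinary vertices have valency at least three, and
\begin{equation}\label{eq:scheme}
2g-2+p=\sum_B\bigl(2g_B-2+q_B+\tfrac12D_B\bigr).
\end{equation}
Each term on the right is at least $1/2$, except for a genus zero block made of two isolated vertices, which is then the whole scheme. Hence there are finitely many schemes of each type.

\paragraph{Value of a scheme.}
A black block carries the tensor
$$
\sum_{(v_c)}f_{g_B}(\cdots)\bigotimes_cZ_{v_c},
$$
with one non-empty black word $v_c$ and one tensor factor for each corner $c$ of the block. The arguments of $f_{g_B}$ are the concatenations of the $v_c$ around the vertices. At an isolated vertex, $Z_v$ is replaced by $Z_vU_h/|v|$. Grey blocks are treated in the same way, with $f$ and $h$ exchanged. An edge, oriented arbitrarily if its ends have the same color, carries
\begin{equation}\label{eq:edges}
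\underbrace{\hat h\,(1-\hat f\hat h)^{-1}}_{\text{black to black}},\qquad
\underbrace{(1-\hat h\hat f)^{-1}}_{\text{black to grey}},\qquad
\underbrace{\hat f\,(1-\hat h\hat f)^{-1}}_{\text{grey to grey}} .
\end{equation}
The first tensor factor belongs to the side of the edge that its face follows in the direction of the edge, and the second to the other side. To obtain $\mathrm{Val}(S)$, multiply all the tensor factors in the order in which they are met along each face, and apply $\tr$ in each face.

\begin{theorem}\label{thm:conv}
We have $\sum_w(f\star h)_0(w)X_w=U_fU_h$. For every $(g,p)\neq(0,1)$,
\begin{equation}\label{eq:conv}
\mathcal F_{g,p}=\sum_{S}\frac{\mathrm{Val}(S)}{|\mathrm{Aut}\,S|}\ -\ \delta_{(g,p),(0,2)}\,(\tr\otimes\tr)\log\bigl(1-\hat f\hat h\bigr),
\end{equation}
where $S$ runs over the finitely many schemes of type $(g,p)$, up to isomorphism.
\end{theorem}

\begin{proof}
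A factorization $\tau\rho=\gamma$ is a bipartite map with $n$ edges. Its black vertices are the cycles of $\tau$, its grey vertices are the cycles of $\rho$, and its faces are the cycles of $\gamma$. Each $e$ gives a black corner with the letter $a_e$, followed in its face by a grey corner with the letter $b_e$. The word $w_i$ is read along the $i$th face, and the arguments of $f$ and $h$ are read around the vertices.

Dividing by $\lambda_1\cdots\lambda_p$ forgets the starting points of the faces. So $\mathcal F_{g,p}$ is a sum over the isomorphism classes of these lettered maps with blocks, each weighted by the inverse of its number of automorphisms. For them, \eqref{eq:genus2} is the same equation as \eqref{eq:scheme}.

Decomposing at the root vertex shows that $U_f$ and $U_h$ generate the planted trees of ordinary vertices whose root vertex is black or grey respectively, the letters being read along the contour. A rooted tree of ordinary vertices is made of two planted trees joined by the root edge, so these trees are generated by $U_fU_h$. They have type $(0,1)$.

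In any other map, each component contains a cycle or a non-ordinary vertex, since the blocks connect the components. Delete ordinary leaves as long as possible. What remains, the \emph{core}, is the union of the cycles, the non-ordinary vertices and the paths between them. Then erase the ordinary vertices of valency two, merging their edges. Both operations remove one edge and one ordinary vertex, so they preserve \eqref{eq:scheme}. The result is a scheme, unless a component of the core is a cycle of ordinary vertices. In that case the cycle is the whole core, and the type is $(0,2)$. In particular, the trees above are the only maps of type $(0,1)$.

We now reverse these operations. An edge of the scheme is subdivided by ordinary vertices so that the colors alternate. A corner of the core is filled with $m\ge1$ letters, separated by $m-1$ planted trees of the opposite color. If the letters form the word $v$, the corner contributes $Z_v$ to its face, and $v$ to the word of its vertex. A bivalent ordinary vertex thus contributes $\hat f$ or $\hat h$. The two sides of an edge are followed in opposite directions, so successive vertices multiply in $\mathbb A\otimes\mathbb A^{\mathrm{op}}$. Summing over the subdivisions gives \eqref{eq:edges}. An isolated black vertex of the core receives a cyclic sequence of $m$ letters and $m$ trees, which gives $Z_vU_h/|v|$, and similarly for a grey one.

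All these choices are independent. Thus $\mathrm{Val}(S)$ counts the lettered maps equipped with an isomorphism from their scheme to $S$. Forgetting the isomorphism divides by $|\mathrm{Aut}\,S|$. Finally, a core which is a cycle with $m$ vertices of each color has $m$ rotations, and contributes $(\tr\otimes\tr)(\hat f\hat h)^m/m$. The sum over $m$ gives the logarithm.
\end{proof}

\subsection{Consequences}

\paragraph{Mixed moments from mixed cumulants.}
The moments of a family indexed by $\mathcal A$ are $\varphi=\kappa\star\zeta$. Here $\mathcal B$ has one letter $b$, $\zeta_0(v)=1$ for every single word $v$, and all the other values of $\zeta$ vanish. Since the colors alternate in all our series, we can set $X_b=1$. Let $M=1+\sum_w\varphi(w)X_w$.

We have $U_h=(1-U_f)^{-1}$, so $U_h=1+U_fU_h=M$. Each grey corner of the core contributes $\sum_{m\ge1}U_f^{m-1}=M$. We absorb this factor into the preceding black corner, using $Z_vM=Y_v$, where
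$$
Y_a=X_aM,\qquad Y_{a_1\cdots a_m}=Y_{a_1}\cdots Y_{a_m}.
$$
This is the change of variables of the first order theory \cite{NS}. Put $\hat C=\sum_{v,v'}\kappa(vv')\,Y_v\otimes Y_{v'}$.

\begin{corollary}\label{cor:mixed}
For $2g-2+p>0$, the generating function $\mathcal F_{g,p}$ of the mixed moments is the finite sum $\sum_S\mathrm{Val}(S)/|\mathrm{Aut}\,S|$ over the schemes whose grey vertices are ordinary, with the following weights.
\begin{itemize}
\item A grey vertex has weight $1$.
\item A black block carries $\sum\kappa_{g_B}(\cdots)\bigotimes_cY_{v_c}$, with a factor $1/|v|$ at each isolated vertex.
\item An edge carries $\hat C(1-\hat C)^{-1}$ if both its ends are grey, and $(1-\hat C)^{-1}$ otherwise.
\end{itemize}
At second order,
$$
\mathcal F_{0,2}=\sum_{v,v'}\frac{\kappa(v,v')}{|v|\,|v'|}\tr Y_v\otimes\tr Y_{v'}-(\tr\otimes\tr)\log(1-\hat C).
$$
\end{corollary}

As a check, take one variable whose only non-zero cumulant is $\kappa_2=1$, and let $(g,p)=(1,1)$. Only two schemes contribute: the one-face maps on the torus with two and three edges, with grey vertices. With $t=Y^2/(1-Y^2)$ they give
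$$
\mathcal F_{1,1}=\frac{t^2}4+\frac{t^3}6=\frac{X^4}4+\frac{10X^6}6+\cdots,
$$
and we recover the numbers $1$ and $10$ of genus one gluings of a square and a hexagon.

\paragraph{Mixed cumulants from mixed moments.}
We have $\kappa=\varphi\star\mu$, where the M\"obius function $\mu$ is the convolution inverse of $\zeta$ \cite{CMSS,BCGLS}. Taking $f=\varphi$, $h=\mu$ and $X_b=1$ in \eqref{eq:conv} gives the inverse relations. In genus zero, the values of $\mu$ are the explicit rescaled monotone Hurwitz numbers recalled in \cite[Sec.~2.5]{Lio}.

\paragraph{Products.}
If two families are free of all orders, the cumulants of the products $a_eb_e$ are given by the genus zero convolution of the cumulants of the two families \cite[Sec.~7]{CMSS}. So \eqref{eq:conv} expresses the $R$-transform of any order of the products through those of the factors. For one variable in each family and $p=2$, the sum has two schemes, each made of two isolated vertices. Together with the logarithm, they give the three terms of \cite[Main Thm.~1]{ALS}.

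\paragraph{A positive formula for non-separable hypermaps.}
In a planar map, a vertex is a cut-vertex exactly when two of its corners lie in the same face. In the black and grey map of the last proof, the absence of white cut-vertices therefore means that no grey vertex has two corners in the same face. Equivalently, the only trees attached to the core are grey leaves at black vertices, and no edge or grey vertex of the scheme meets a face twice.

For $p\ge3$, the series $H_p$ is thus obtained from Cor.~\ref{cor:mixed} with $g=0$ as follows. Keep only these schemes, replace $Y$ by $y_i$ in the $i$th face, and apply $\prod_iy_i\partial_{y_i}$. This gives a second finite expression for $H_p$ and $\tilde C_p$. Unlike \eqref{eq:H}, all its terms have non-negative coefficients, and it extends to hyper-edges weighted by mixed cumulants.

\end{document}
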